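# The Bubble-Resummed $\eta_c$ Decay Rate in Closed Form and to All Orders in the Heavy-Quark Velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** I compute the color-singlet $S$-wave coefficients for the hadronic decay of a pseudoscalar quarkonium, in the large-$n_f$ limit, to all orders in both $\alpha_s$ and $v$. From a closed form for the double Borel transform I obtain new analytic coefficients and the residues of all of the renormalons. I also show that, with a cutoff on the soft region, the double series in $\alpha_s$ and $v^2$ converges, and that its relativistic terms lower the ratio of the hadronic and two-photon widths at fixed pair mass.

## 1. Status of the Resummation of the $\eta_c$ Decay Rate

In the NRQCD factorization approach [1], the leading nonperturbative matrix element drops out of the ratio

$$R=\frac{\Gamma(\eta_c\to\text{light hadrons})}{\Gamma(\eta_c\to\gamma\gamma)},$$

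whose lowest-order value is $R_0=9\alpha_s^2/(8\alpha_{em}^2)$. Most of the large first correction is proportional to $\beta_0=(33-2n_f)/(12\pi)$. Bodwin and Chen [2], in work reviewed in Ref. [3], summed the terms $(\alpha_s\beta_0)^n$ at $v=0$ by inserting bubble chains into both gluons and applying naive non-Abelianization (NNA) [4]. They absorbed the region in which one gluon is soft into a color-octet matrix element and found $R^{\rm NNA}=(3.01\pm0.30\pm0.34)\times10^3$.

The corrections of relative order $\alpha_sv^2$ have since been computed analytically [5], and those of relative order $\alpha_s^2v^0$ numerically [6]. A recently proposed matching scheme improves the convergence of the individual widths [7], but its finite renormalization cancels in $R$.

The most complete resummation is that of Brambilla, Chung, and Komijani [8]. Working at $v=0$, they expressed the double Borel transform as a double infinite sum of hypergeometric functions and found its first two renormalon residues. They also demonstrated the cancellation of the first renormalon in NRQCD and matched the resummed series to the result of Ref. [6].

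Relativistic corrections to the tree-level decay are known through order $v^4$ [9]. A class of them has been resummed for real photons [10] and for virtual photons [11].

## 2. Open Issues in the Resummation

To my knowledge, the resummations in $\alpha_s$ and in $v$ have not been combined. The order-$v^2$ correction to $R$ vanishes at tree level, but this need not persist when both gluons are off shell. Its coefficient is unknown beyond relative order $\alpha_s$.

Even at $v=0$, the existing form of the Borel transform does not display the higher singularities or give the perturbative coefficients in terms of standard constants.

In what follows, I resolve both issues in the large-$n_f$ limit. The central result is Eq. (7).

## 3. Two Bubble Chains at All Orders in $v$

Consider an on-shell color-singlet ${}^1S_0$ pair with momenta $p_{1,2}=P/2\pm q$ and pole mass $m$. In its rest frame, define

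$$v^2=\frac{\mathbf q^2}{m^2},\qquad M^2=P^2=4m^2(1+v^2),\qquad b^2=\frac{v^2}{1+v^2}.$$

I assume that $v<1$, so that $b^2<1/2$. Expanding the annihilation rate in $v^2$ gives the on-shell matching coefficients of the color-singlet $S$-wave operators, as in Ref. [9].

At large $n_f$ and fixed $\alpha_sn_f$, a bubble chain counts as $1/n_f$, and a multigluon vertex counts at most as $n_f$. A forward diagram with $V$ such vertices and $E$ attachments to heavy lines has at least $(E+3V)/2$ chains. It is therefore suppressed by at least $n_f^{-(E+V)/2}$. Color-singlet annihilation requires $E\ge4$. Hence, at any $v$, the leading diagrams are those with two chains, and corrections to the two-photon width are subleading.

Let the gluon momenta be $k$ and $l$, and set

$$x=\frac{k^2}{M^2},\quad y=\frac{l^2}{M^2},\quad s=1-x-y,\quad \xi=\frac{4xy}{s^2},\quad \omega=\sqrt{1-\xi}.$$

Then $k\cdot l=M^2s/2$ and $|\mathbf k|=Ms\omega/2$. The spin-singlet projector is proportional to $(\not p_1+m)(\not p_2+m)\gamma_5$, and

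$${\rm tr}\big[\gamma^\nu(\not p_1-\not k+m)\gamma^\mu(\not p_1+m)(\not p_2+m)\gamma_5\big]=m\,{\rm tr}\big[\gamma^\nu\gamma^\mu\!\not k\not l\,\gamma_5\big].$$

The crossed diagram has the same numerator. The two denominators are $-k\cdot l\,(1\pm b\,\omega\cos\theta)$, where $\theta$ is the angle between $\mathbf q$ and $\mathbf k$. The $S$-wave amplitude is therefore proportional to

$$\frac{\epsilon^{\mu\nu\rho\sigma}k_\rho l_\sigma}{k\cdot l}\int_0^1\frac{dc}{1-b^2\omega^2c^2}
=\frac{\epsilon^{\mu\nu\rho\sigma}k_\rho l_\sigma}{k\cdot l}\,\frac{{\rm artanh}(b\omega)}{b\omega}.\tag{1}$$

Apart from color, this is the tree amplitude that underlies Refs. [10,11]. It is transverse to $k$ and $l$. The square of the tensor factor is proportional to $\omega^2$, and the phase space is proportional to $s\omega$. Dividing by the two-photon case $x=y=0$, we obtain the weight

$$f_v(x,y)=s\,\omega\,h(\omega),\qquad h(\omega)=\frac{{\rm artanh}^2(b\omega)}{{\rm artanh}^2b}=\sum_{j\ge1}h_j\,\omega^{2j},\tag{2}$$

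where

$$h_j=\frac{b^{2j}}{j\,{\rm artanh}^2b}\sum_{i=1}^j\frac1{2i-1},\qquad \sum_jh_j=1.$$

At $v=0$ this becomes $s\omega^3$, the weight of Ref. [2].

I use the $\overline{\rm MS}$ scheme with $\mu=M$, and I write $a=\beta_0\alpha_s(M)$ and $d=5/3$. The sum of the real and virtual cuts of a chain with $n$ bubbles is the distribution [2,8]

$$\rho_n(x)=-\frac1\pi{\rm Im}\frac{[d-\ln(-x-i0)]^n}{x+i0}
=\partial_t^n\,\frac{e^{dt}\,x_+^{-1-t}}{\Gamma(-t)\Gamma(1+t)}\bigg|_{t=0}.\tag{3}$$

It follows that $R^{\rm Bub}=R_0\sum_nr_na^n$, with

$$r_n=\sum_{i+j=n}\partial_t^i\partial_\tau^j\big[e^{d(t+\tau)}T(t,\tau)\big]_{t=\tau=0},\tag{4}$$

$$T(t,\tau)=\frac{\sin\pi t\,\sin\pi\tau}{\pi^2}\int_{\sqrt x+\sqrt y<1}\frac{dx\,dy}{x^{1+t}\,y^{1+\tau}}\,f_v(x,y).\tag{5}$$

The integral converges for ${\rm Re}\,t,\,{\rm Re}\,\tau<0$ and is defined elsewhere by analytic continuation. At $v=0$, $T$ is the Borel transform of Ref. [8].

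## 4. The Borel Transform in Closed Form

Let $u=t+\tau$, $p=t\tau$, $c_k=k+\tfrac32$, and $(c)_n=\Gamma(c+n)/\Gamma(c)$. Define

$$\sigma_c(t,\tau)=\sum_{n\ge0}\frac{(c)_n^2}{(c-t)_{n+1}(c-\tau)_{n+1}},\qquad
e_k=\frac{(-1)^k}{c_k\,k!}\sum_{j>k}\frac{(3/2)_j\,h_j}{(j-1-k)!}.\tag{6}$$

The result, for ${\rm Re}\,t,\ {\rm Re}\,\tau,\ {\rm Re}\,u<1$, is

$$\boxed{\;T(t,\tau)=\frac{\Gamma(1-t)\,\Gamma(1-\tau)}{\Gamma(1+t)\,\Gamma(1+\tau)\,\Gamma(1-u)\,\Gamma(2-u)}\Big[1-t\tau\sum_{k\ge0}e_k\,\sigma_{c_k}(t,\tau)\Big].\;}\tag{7}$$

The velocity enters only through the numbers $e_k=O(b^{2k})$. Through order $b^4$,

$$e_0=1+b^2+\tfrac{127}{120}b^4,\qquad e_1=-b^2-\tfrac{121}{60}b^4,\qquad e_2=\tfrac{23}{24}b^4.\tag{8}$$

In particular, the Borel transform at $v=0$ involves just one ${}_3F_2$ series of unit argument.

The derivation rests on the fact that $f_v$ is $s$ times a function of $\xi$ alone. On the triangle $x,y,s>0$, the phase-space constraint is simply $\xi<1$. We therefore insert

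$$\omega^{2j+1}\theta(1-\xi)=\int\frac{dz}{2\pi i}\,\xi^{-z}\,\frac{\Gamma(z)\Gamma(\frac32)}{\Gamma(z+\frac32)}\,\frac{(3/2)_j}{(z+3/2)_j}$$

into Eq. (5), on a vertical contour with $0<{\rm Re}\,z<\min(-{\rm Re}\,t,-{\rm Re}\,\tau)$. The last factor has modulus at most one, and the preceding ratio falls as $|z|^{-3/2}$. Thus the sum over $j$ and all of the integrals converge absolutely and may be interchanged.

The integral over the triangle is now of Dirichlet type:

$$\int dx\,dy\;x^{-1-t-z}y^{-1-\tau-z}s^{1+2z}=\frac{\Gamma(-t-z)\Gamma(-\tau-z)\Gamma(2+2z)}{\Gamma(2-u)}.$$

Using the duplication formula, $4^{-z}\Gamma(2+2z)\Gamma(\tfrac32)=\Gamma(1+z)\Gamma(z+\tfrac32)$, we find

$$T=\frac{\sin\pi t\,\sin\pi\tau}{\pi^2\,\Gamma(2-u)}\int\frac{dz}{2\pi i}\,W(z)\,\frac{H(z)}{z},\qquad W(z)=\Gamma(1+z)^2\,\Gamma(-t-z)\,\Gamma(-\tau-z),\tag{9}$$

where

$$\frac{H(z)}z=\sum_jh_j\frac{(3/2)_j}{z\,(z+3/2)_j}=\frac1z-\sum_k\frac{e_k}{z+c_k}.\tag{10}$$

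The second equality follows by partial fractions. The absolute values of the partial-fraction coefficients of the $j$th term sum to $O(j^{3/2}(2b^2)^j)$. Since $b^2<1/2$, the rearrangement is allowed and the $e_k$ decrease geometrically.

We now use Barnes's first lemma,

$$\int\frac{dz}{2\pi i}\,\Gamma(A+z)\Gamma(B+z)\Gamma(C-z)\Gamma(D-z)=\frac{\Gamma(A+C)\Gamma(A+D)\Gamma(B+C)\Gamma(B+D)}{\Gamma(A+B+C+D)},$$

in which the contour separates the left and right sequences of poles. Applied to the term $1/z$ in Eq. (10), it gives the prefactor in Eq. (7).

The remaining terms involve $J_c=\int\frac{dz}{2\pi i}\,W(z)/(z+c)$. Consider

$$F(z)=\frac{W(z)(z+t)(z+\tau)}{z+c},\qquad\text{for which}\qquad F(z+1)=\frac{W(z)(1+z)^2}{z+c+1}.$$

This function decays exponentially in ${\rm Im}\,z$ and has no poles between the contour and its translate by $+1$. Hence $F(z)$ and $F(z+1)$ have the same integral. Furthermore,

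$$\frac{(z+t)(z+\tau)}{z+c}-\frac{(1+z)^2}{z+c+1}=u-1+\frac{(c-t)(c-\tau)}{z+c}-\frac{c^2}{z+c+1}.$$

Integrating this identity against $W$, and using Barnes's lemma for the constant term, we obtain

$$(c-t)(c-\tau)J_c-c^2J_{c+1}=\frac{\Gamma(1-t)^2\Gamma(1-\tau)^2}{\Gamma(1-u)}.\tag{11}$$

Because $J_c=O(1/c)$, the remainder after $n$ iterations is $O(n^{{\rm Re}\,u-1})$ and vanishes as $n\to\infty$. Thus $J_c$ is $\sigma_c$ times the right side of Eq. (11). Substitution in Eq. (9) gives Eq. (7) for ${\rm Re}\,t,\,{\rm Re}\,\tau<0$. The contour in $J_c$ can be moved toward ${\rm Re}\,z=-1$, and the bound on $J_c$ is locally uniform. The result therefore extends to the stated domain.

## 5. Analytic Coefficients

The series in Eq. (6) satisfies

$$c^2\sigma_{c+1}=(c^2-cu+p)\,\sigma_c-1.\tag{12}$$

Every order in $v$ is therefore determined by the single function

$$\sigma_{1/2}=\sum_{n\ge0}\frac1{(n+\frac12)^2}\prod_{k=0}^n\Big[1-\frac{u}{k+\frac12}+\frac{p}{(k+\frac12)^2}\Big]^{-1}.$$

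Its Taylor coefficients are combinations of the multiple $t$-star values

$$\mathfrak t^\star(i_1,\dots,i_r)=\sum_{n_1\ge\dots\ge n_r\ge1,\ n_j\ \rm odd}n_1^{-i_1}\cdots n_r^{-i_r}.$$

Generating functions of ${}_3F_2$ type for such sums are known in number theory [12]. To the order that we need,

$$\sigma_{1/2}=\tfrac12\pi^2+Z_1u+Z_2u^2-Z_3\,p+\cdots.$$

Hoffman's evaluations through weight four [13] give

$$\begin{aligned}
Z_1&=8\,\mathfrak t^\star(2,1)=\pi^2\ln2+\tfrac72\zeta_3\approx11.0483,\\
Z_2&=16\,\mathfrak t^\star(2,1,1)=\tfrac{79}{360}\pi^4+\tfrac43\pi^2\ln^22-\tfrac13\ln^42-8\,{\rm Li}_4(\tfrac12)\approx23.4816,\\
Z_3&=16\,\mathfrak t^\star(2,2)=\tfrac5{24}\pi^4.
\end{aligned}$$

Write $\sum_ke_k\sigma_{c_k}=S_0+S_1u+S_2u^2+S_3p+\cdots$. At $v=0$, Eq. (12) yields

$$S_0=\tfrac12\pi^2-4,\qquad S_1=Z_1-\pi^2,\qquad S_2=Z_2-2Z_1,\qquad S_3=2\pi^2-Z_3.$$

By Eq. (8), the correction to the sum in order $b^2$ is

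$$b^2(\sigma_{3/2}-\sigma_{5/2})=b^2\big[\tfrac49+(\tfrac23u-\tfrac49p)\,\sigma_{3/2}\big].$$

Through fourth degree in $t$ and $\tau$, the product of $e^{du}$ and the prefactor in Eq. (7) is $A(u)(1-2\zeta_3pu)$, where

$$A(u)=\frac{e^{5u/3}\sin\pi u}{\pi u(1-u)}=1+\tfrac83u+\Big(\tfrac{73}{18}-\tfrac{\pi^2}6\Big)u^2+\Big(\tfrac{391}{81}-\tfrac{4\pi^2}9\Big)u^3+\Big(\tfrac{10009}{1944}-\tfrac{73\pi^2}{108}+\tfrac{\pi^4}{120}\Big)u^4+\cdots.$$

Denote these coefficients by $A_n$. Equation (4) replaces $t^i\tau^j$ with $i!\,j!$, and so

$$r_1=2A_1,\qquad r_2=6A_2-S_0,\qquad r_3=24A_3-4(A_1S_0+S_1+2\zeta_3),$$

$$r_4=120A_4-20\big[A_2S_0+A_1(S_1+2\zeta_3)+S_2\big]-4S_3.$$

Thus $r_1=16/3$ for every $v$, and

$$\begin{aligned}
r_2={}&\tfrac{85}3-\tfrac32\pi^2-\tfrac49b^2-\tfrac{214}{675}b^4+O(b^6),\\
r_3={}&\tfrac{4280}{27}-12\pi^2-4\pi^2\ln2-22\zeta_3+\big(\tfrac{160}{27}-\tfrac43\pi^2\big)b^2+O(b^4),\\
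r_4={}&\tfrac{76325}{81}-\tfrac{269}3\pi^2+\tfrac72\pi^4-\tfrac{40}3\pi^2\ln2-\tfrac{460}3\zeta_3-20Z_2\\
&+\big(\tfrac{8024}{81}-\tfrac{56}{27}\pi^2-\tfrac{40}3\pi^2\ln2-\tfrac{140}3\zeta_3\big)b^2+O(b^4).
\end{aligned}\tag{13}$$

In order to compare with fixed-order calculations, write the coefficients of the order-$v^0$ and order-$v^2$ operators in the hadronic width as in Ref. [6], at $\mu=2m$:

$$\frac{\pi C_F\alpha_s^2}{N_c}\sum_nf_n\Big(\frac{\alpha_s}\pi\Big)^n,\qquad -\frac43\,\frac{\pi C_F\alpha_s^2}{N_c}\sum_ng_n\Big(\frac{\alpha_s}\pi\Big)^n.$$

We multiply $R^{\rm Bub}$ by the two-photon factor $1-\frac43v^2+\cdots$ [1] and use $a(M)=a(2m)[1-a(2m)v^2+\cdots]$. With $r_n=r_n^{(0)}+r_n^{(1)}b^2+\cdots$, the highest powers of $n_f$ are

$$f_n=\Big(-\frac{n_f}6\Big)^nr_n^{(0)},\qquad g_n=\Big(-\frac{n_f}6\Big)^n\Big[r_n^{(0)}-\tfrac34r_n^{(1)}+\tfrac34(n+1)\,r_{n-1}^{(0)}\Big].\tag{14}$$

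| $n$ | coefficient of $n_f^n$ in $f_n$ | coefficient of $n_f^n$ in $g_n$ |
|---|---|---|
| 1 | $-8/9$ | $-41/36$ |
| 2 | $85/108-\pi^2/24\approx0.375804$ | $61/54-\pi^2/24\approx0.718396$ |
| 3 | $0.06355$ | $-0.14947$ |
| 4 | $-0.26769$ | $-0.26764$ |

Both entries in the first row agree with Refs. [5,6]. The entry for $f_2$ agrees with the value $0.37581(3)$ that Ref. [6] obtained by numerical integration of three-loop diagrams. In addition, for $n_f=3$, the single-chain coefficients $n!A_n\beta_0^n$ reproduce the values $1.91$, $2.47$, $0.97$, and $-4.49$ of Ref. [3]. To my knowledge, the entries for $g_2$, $g_3$, and $g_4$ are new, as are the analytic forms for $f_2$, $f_3$, and $f_4$.

## 6. The Complete Set of Renormalons

The function $T$ is meromorphic in both variables. Its only singularities are simple poles at

$$t\ \text{or}\ \tau=1,\ \tfrac32,\ 2,\ \tfrac52,\ \dots,$$

and every one of these poles is present. The residues have the form

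$$\lim_{t\to t_0}(t_0-t)\,T(t,\tau)=\frac{\sin\pi\tau}{\pi}\,P_{t_0}(\tau),\tag{15}$$

where $P_{t_0}$ is a polynomial of degree at most $2t_0-2$:

$$P_n(\tau)=\sum_{k=1}^n\frac{(-1)^kH(-k)\,(2-n-\tau)_{n+k-2}}{k!\,(k-1)!\,(n-k)!}\qquad(n\ge1),\tag{16}$$

$$P_{n+3/2}(\tau)=4\sum_{k=0}^n\frac{(-1)^ke_k\,(\frac12-n-\tau)_{n+k+1}}{(3/2)_k^2\,(n-k)!}\qquad(n\ge0).\tag{17}$$

To see this, move the contour in Eq. (9) to ${\rm Re}\,z=-N-\frac14$, with $N$ any positive integer. The shifted integral is analytic for ${\rm Re}\,t,\,{\rm Re}\,\tau<N+\frac14$, and the prefactor is entire. All singularities in this domain therefore come from the poles that were crossed, which are of three kinds.

The pole at $z=0$ has residue $\Gamma(-t)\Gamma(-\tau)$. Its singularities are canceled by the sines.

At $z=-k$, we have $\Gamma(1+z)^2/z\simeq-1/[k!(k-1)!(z+k)^2]$. The residue is

$$\frac{H(-k)}{k!(k-1)!}\big[\Gamma'(k-t)\Gamma(k-\tau)+\Gamma(k-t)\Gamma'(k-\tau)\big],$$

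plus a multiple of $\Gamma(k-t)\Gamma(k-\tau)$, whose singularities are again canceled. Near an integer $t=n\ge k$,

$$\sin\pi t\;\Gamma'(k-t)\simeq\frac{(-1)^k\,\pi}{(n-k)!\,(n-t)}.$$

Multiplying by the remaining ratio $\Gamma(k-\tau)/\Gamma(2-n-\tau)$ and summing over $k$ gives Eq. (16).

At $z=-c_k$, the residue is $-4\pi e_k\,\Gamma(c_k-t)\Gamma(c_k-\tau)/(3/2)_k^2$. Near $t=c_n$, with $n\ge k$,

$$\sin\pi t\;\Gamma(c_k-t)\simeq\frac{(-1)^{k+1}}{(n-k)!\,(c_n-t)},$$

which gives Eq. (17).

In each of Eqs. (16) and (17), the terms have different degrees in $\tau$ and cannot cancel. The lowest term is nonzero because $H(-1)=\sum_j(2j+1)h_j>0$ and $e_0>0$. Hence no residue vanishes identically.

At $v=0$ we have $H(z)=3/(3+2z)$. Then $P_1=-3$ and $P_{3/2}=2(1-2\tau)$, in agreement with Eqs. (26) and (29) of Ref. [8]. The next residue is $P_2=\frac32\tau(3-\tau)$. For general $v$, the strength of the leading renormalon is

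$$-P_1=H(-1)=1+h'(1)=1+\frac{2b}{(1-b^2)\,{\rm artanh}\,b}=3+\tfrac43v^2+\cdots.\tag{18}$$

This fixes the large-order behavior. The function

$$e^{du}T+\frac{H(-1)e^d}{\pi}\Big[\frac{e^{d\tau}\sin\pi\tau}{1-t}+\frac{e^{dt}\sin\pi t}{1-\tau}\Big]$$

is analytic for $|t|,|\tau|<3/2$. Cauchy's estimate and the bound $\sum_{i+j=n}i!\,j!\le3\,n!$ then give, for any $1<\lambda<3/2$,

$$\begin{aligned}
r_n&=-\frac{2H(-1)e^d}{\pi}\sum_{j=1}^n(n-j)!\;{\rm Im}(d+i\pi)^j+O(n!\,\lambda^{-n})\\
&=-2H(-1)\,e^{5/3}\,(n-1)!\,\big[1+O(1/n)\big].
\end{aligned}\tag{19}$$

Equation (15) has a simple interpretation. By Eq. (3), $\tau^j\sin\pi\tau$ is proportional to the $j$th logarithmic derivative of $y$ times the Borel-transformed cut chain, taken at $y=1$. Each renormalon in one chain thus depends on only finitely many derivatives of the other chain at virtuality $M^2$. This is the form that one expects from local color-octet operators. I have not computed the NRQCD matrix elements that should cancel the higher renormalons.

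## 7. Convergence and Size of the Resummed Relativistic Corrections

Following Ref. [2], let us remove the soft regions by requiring that

$$x,y\le X=(1-\sqrt\delta)^2,\qquad0<\delta<\tfrac14.$$

I take this restriction to define the short-distance part $R_\delta(v)$ at every order in $v$. Its double series in $a$ and $v^2$ converges absolutely for

$$|v^2|<1,\qquad|a|<1/L,\qquad L=\sqrt{(d-\ln\delta)^2+\pi^2}.\tag{20}$$

The proof uses the contour deformation of Ref. [2]. The new point is that the deformation meets no heavy-quark singularity at nonzero $v$.

For complex $x$ and $y$ with $\sqrt{|x|}+\sqrt{|y|}\le1$, we have $|s|\ge1-|x|-|y|\ge2\sqrt{|xy|}$, and so $|\xi|\le1$. From Eq. (1),

$$f_v=s\,(1-\xi)^{3/2}\,\frac{\phi(\xi)^2}{\phi(0)^2},\qquad\phi(\xi)=\int_0^1\frac{dc}{1+v^2(1-c^2+c^2\xi)}.$$

Since $|1-c^2+c^2\xi|\le1$, the denominator has a positive real part when $|v^2|<1$. In particular, $\phi(0)\ne0$. Thus $f_v$ is analytic in $x$, $y$, and $v^2$ inside this domain. It is continuous and bounded up to the boundary for $|v^2|\le\kappa<1$.

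Now split each integration at $\delta$. If either variable is below $\delta$, the phase-space constraint holds automatically. Each integration over $[0,\delta]$ can then be written as

$$\int_0^\delta dx\,\rho_n(x)f_v=\oint_{|x|=\delta}\frac{dx}{2\pi i\,x}\,[d-\ln(-x)]^nf_v,\tag{21}$$

where the circle runs counterclockwise from $\delta+i0$ to $\delta-i0$. On the circles and on the segments $[\delta,X]$, we have $|d-\ln(-x)|\le L$. The coefficient of $a^nv^{2k}$ is therefore bounded by a constant times $(n+1)L^n\kappa^{-k}$, which establishes Eq. (20).

For $0<a<1/L$, we may sum the geometric series under the integrals and then collapse each circle onto the cut. In doing so we pick up the Landau pole at $x_L=-e^{-w}$, with $w=1/a-d$, as Ref. [2] observed for a single chain. Each chain is then integrated with the measure $-d\nu(x)/x$, where

$$d\nu(x)=\frac1a\Big[e^{-w}\,\delta(x-x_L)+\frac{\theta(0<x<X)}{(w+\ln x)^2+\pi^2}\Big]dx.\tag{22}$$

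The measure $d\nu$ is positive. Moreover, Eq. (2) gives

$$f_v-f_0=-\frac{4xy\,\omega^3}{s}\,\Phi(\xi),\qquad\Phi(\xi)=\frac{1-h(\omega)/\omega^2}{\xi}=\sum_{j\ge2}h_j\sum_{i=0}^{j-2}(1-\xi)^i.$$

For $0<v<1$, the function $\Phi$ is positive and decreasing on $[-1,1]$. At fixed $M$, $\alpha_s(M)$, and $\delta$, we conclude that

$$\frac{R_\delta(v)-R_\delta(0)}{R_0}=-4\int d\nu(x)\,d\nu(y)\,\frac{\omega^3\,\Phi(\xi)}{s}<0.\tag{23}$$

The constraint $\sqrt x+\sqrt y\le1$ is understood when both variables are positive.

Positivity makes it possible to bound this correction by hand. As an example, take $n_f=3$, $v^2=0.3$, $\delta=0.1$, and $\alpha_s(M)=0.247$, which is the coupling used in Ref. [3]. Then $aL\approx0.90$, $w\approx3.986$, and $X\approx0.4675$. The pole in Eq. (22) has weight $0.1050$. The continuum density is below $0.573$ everywhere and above $0.278$ for $10^{-3}\le x\le X$. The magnitude of Eq. (23) has three parts.

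- When both variables are at the pole, the contribution is $0.0082$.
- When one variable is at the pole, $-0.115<\xi\le0$, and so $0.192<\omega^3\Phi<0.234$. Also, $\int_0^Xdx/s\approx0.614$, of which $0.613$ comes from $x>10^{-3}$. The two such terms together lie between $0.027$ and $0.0693$.
- When neither variable is at the pole, $\Phi\le\Phi(0)<0.193$. Since $\Phi=\frac23b^2+\cdots$, the term $-\frac49b^2$ in $r_2$ shows that $\int dx\,dy\,\omega^3/s=1/6$ over the full phase space. This contribution lies between $0$ and $0.0423$.

Adding these, we obtain

$$-0.12<\frac{R_\delta(v)-R_\delta(0)}{R_0}<-0.035.\tag{24}$$

With $R_0\approx1.29\times10^3$, the ratio decreases by between $45$ and $155$, or by about $1.5\%$ to $5\%$ of $R^{\rm NNA}$. This is less than half of the color-octet uncertainty quoted in Ref. [3]. The only other effect of $v$ in these diagrams is to replace the hard scale $2m$ with $M$.

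## 8. Summary and Discussion

Equation (7) gives the leading-$n_f$ part of the color-singlet $S$-wave coefficients at every order in $\alpha_s$ and $v$. It contains the bubble sums of Refs. [2,8] as the special case $v=0$. It yields all of the renormalon residues, the normalization of the large-order behavior, and the leading-$n_f$ relativistic corrections beyond relative order $\alpha_sv^2$. With the soft region removed, the double series converges in the domain (20), and its relativistic terms have a negative sum at fixed $M$. The same formulas apply to the $\eta_b$ after a change of the charge factor in $R_0$.

Two-chain Borel transforms have also been computed for the scalar gluonium correlator [14], where the gluons couple to a local operator. Here the heavy-quark propagator is responsible for the function $H(z)$ and hence for the half-integer renormalons. Convergence of the velocity expansion has been established previously for the one-loop electromagnetic current [15].

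These results have three limitations. First, they are exact only for the highest power of $n_f$ in each order, and NNA is a model for the remaining terms. Reference [8] found such terms to be significant for the $\eta_c$. Second, the use of a single value of $v^2$ for a meson relies on the generalized Gremm–Kapustin relation [10], which has corrections of relative order $v^2$. Third, operators that contain explicit gluon fields or color-octet pairs are not included. For these reasons I do not quote a new absolute value for $R$. Equation (24) suggests that further progress depends more on the color-octet matrix element and on the subleading powers of $n_f$ than on the color-singlet relativistic corrections.
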